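\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\bz}{\bar z}
\newcommand{\bl}{\bar\ell}
\newcommand{\bh}{\bar h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Res}{Res}

\title{\boldmath General Conformal Blocks in 4D CFTs from the Quadruple Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We derive a closed formula for every 4-point conformal partial wave in four dimensions. The four external operators and the exchanged operator may have any Lorentz spins, and both 3-point structures are arbitrary. The result is a finite sum of products of two Gauss hypergeometric functions. All coefficients are given explicitly, and the number of terms is bounded in terms of the external spins alone. No differential operator has to be applied and no recursion has to be solved. The formula comes from residues at the two complex points which are null separated from all four operators. It reduces to the Dolan--Osborn formula for scalars, gives the seed blocks for all $p$, and makes the general 4D bootstrap equations explicit.}

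\begin{document}
\maketitle

\section{Introduction}

The conformal bootstrap constrains a CFT by comparing the expansions of a 4-point function in two OPE channels. Its modern form~\cite{RRTV} owes much to the formula of Dolan and Osborn~\cite{DO1,DO2}, which writes the 4D block of four scalar operators as a difference of two products of hypergeometric functions. Correlators of spinning operators give access to a larger part of the CFT data, and in 4D they have been studied numerically for fermions~\cite{KKSV} and for abelian currents~\cite{Currents}.

A framework for arbitrary spins in 4D was set up by Cuomo, Karateev and Kravchuk~\cite{CKK}. It combines the twistor embedding formalism~\cite{DSD,EKS}, the conformal frame~\cite{KSD1} and the spinning differential operators~\cite{CPPR,Deconstructing}. In that framework each conformal partial wave (CPW) is the output of a separate computation. One starts from a seed block for the exchange of spin $(\ell,\bl)$. The seeds are finite sums of hypergeometric functions whose coefficients solve a linear system depending on $p=|\ell-\bl|$, and they were tabulated for $p\leq4$~\cite{Seeds}. One then applies a string of differential operators, and finally inverts the matrix which relates the differential basis to the usual 3-point structures.

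Later work has improved these steps. Weight-shifting operators~\cite{KKS} produce the seeds recursively in $p$ and reduce any block to derivatives of scalar blocks. The Casimir equation gives recursions for the series coefficients of general blocks~\cite{CHPT,Kravchuk}. It has also been written as a matrix Calogero--Sutherland problem, whose solutions are again built with shifting operators~\cite{SSI,BS}. The rules of~\cite{FMPS} express general blocks through Gegenbauer polynomials followed by a substitution, so the expanded sums grow with the exchanged spin. In harmonic analysis the scalar formula is the counterpart of the Berezin--Karpelevich determinant~\cite{BK}, and matrix versions have been studied for special families of representations~\cite{KL,Liu}. It is thus known that every 4D block is \emph{some} finite combination of products of hypergeometric functions. To our knowledge, the combination itself has not been found for general spins.

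\paragraph{The Goal of the Paper}
We determine this combination. The result is equation~\eqref{eq:main}, which holds for all external spins, all exchanged spins including the lowest ones, and all 3-point structures. It includes the normalization.

The derivation is a variant of the shadow formalism~\cite{FGGP,DSD}. The Casimir eigenvalue is unchanged by Weyl reflections of the exchanged weights, a fact which underlies the light transform of~\cite{KSD2}. We use two reflections, after which the integrand has poles, instead of branch cuts, on the light cones of the four external points. The integral over the position of the exchanged operator becomes a fourfold residue, like the quadruple cut of a box diagram~\cite{BCF}. The two solutions of the cut give the two terms of the Dolan--Osborn formula, and the Jacobian gives its prefactor. The two polarizations of the exchanged operator give the hypergeometric functions.

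\paragraph{Structure of the paper}
In section~\ref{sec:outline} we fix conventions and state the result. The proof occupies the next two sections. In section~\ref{sec:cut} we construct the cut integral, evaluate it, and show that it solves the Casimir equation. In section~\ref{sec:ope} we compute its OPE limit and identify it with the CPW. Section~\ref{sec:examples} contains examples, and section~\ref{sec:conclusions} our conclusions. Appendix~\ref{app:twistor} collects twistor algebra, and appendix~\ref{app:sums} proves two identities used in section~\ref{sec:ope}.

\section{Outline of the Result}
\label{sec:outline}

\subsection{Correlation Functions in Twistor Variables}

We write twistor space as $\mathbb C^4=A\oplus B$ with $A=B=\mathbb C^2$. The standard basis of $\mathbb C^2$ is $e_1,e_2$, and $\la p,p'\ra=p^1p'^2-p^2p'^1$. Square brackets around four twistors denote their determinant. A point of complexified spacetime is a simple bivector $X$, which we also view as a plane in $\mathbb C^4$, and $X_{ij}\equiv-[X_iX_j]$. The conformal group acts as $SL(4)$.

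A primary of dimension $\Delta$ and spin $(\ell,\bl)$ is a function of a flag $\mathbf P=(S,X,\bar S)$. Here $S$ is a twistor in $X$ and $\bar S$ is a dual twistor which vanishes on $X$. The degrees of homogeneity in $(S,X,\bar S)$ are
\begin{equation}
(\ell,\,-\kappa,\,\bl),\qquad \kappa\equiv\Delta+\tfrac12(\ell+\bl).
\end{equation}
We normalize the exchanged operator by
\begin{equation}\label{eq:2pt}
\la\bar\OO(\mathbf P_1)\OO(\mathbf P_2)\ra=(\bar S_1S_2)^{\ell}(\bar S_2S_1)^{\bl}X_{12}^{-\kappa}.
\end{equation}
The convention of~\cite{CKK} has an extra factor $i^{\ell-\bl}$, by which our CPWs should then be divided.

\paragraph{Conformal frame}
We place the external operators at
\begin{equation}
X_i=(p_i,0)\wedge(0,q_i),\qquad S_i=(\xi_ip_i,\eta_iq_i),\qquad
\bar S_i(p,q)=\bar\xi_i\la p_i,p\ra+\bar\eta_i\la q_i,q\ra,
\end{equation}
where
\begin{equation}\label{eq:frame}
p_1=z^{-1/2}(1,0),\qquad p_2=z^{-1/2}(1,z),\qquad p_3=(1,1),\qquad p_4=(0,1),
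\end{equation}
and the $q_i$ are given by the same expressions with $\bz$ in place of $z$. This is the usual frame $(0,z,1,\infty)$, rescaled so that $X_{12}=X_{34}=1$. The 4-point tensor structures are monomials in $\xi,\eta,\bar\xi,\bar\eta$~\cite{CKK}. We take $0<z,\bz<1$ with $z\neq\bz$. Other values follow by analytic continuation.

\paragraph{3-point functions}
Consider first \emph{chiral} external operators, of spins $(j_i,0)$. The invariants of $\OO_1$, $\OO_2$ and a third operator at $(S,X,\bar S)$ are
\begin{equation}\label{eq:invariants}
\begin{gathered}
y_i=-[XX_i],\qquad I_i=\bar SS_i,\qquad K_1=[SS_1X_2],\qquad K_2=[S_2SX_1],\\
H=[XS_1S_2],\qquad J=(y_1K_1I_2-y_2K_2I_1)/H .
\end{gathered}
\end{equation}
The last one is a polynomial independent of $S_1,S_2$, see~\eqref{eq:chartinv}. Up to normalization, these are the building blocks of~\cite{EKS,CKK}. As shown there, the structures of $\la\OO_1\OO_2\OO\ra$ are spanned by the monomials
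\begin{equation}\label{eq:T}
T=y_1^{\mu_1}y_2^{\mu_2}\,J^\gamma H^s\,I_1^{m_1}I_2^{m_2}\,K_1^{u_1}K_2^{u_2},
\end{equation}
and those with $\gamma s=0$ form a basis. We omit the power of $X_{12}$, which is fixed by homogeneity. The exponents $\gamma,s,m_i,u_i$ are non-negative integers, and
\begin{equation}\label{eq:exponents}
\begin{gathered}
\gamma+u_1+u_2=\ell,\qquad \gamma+m_1+m_2=\bl,\qquad s+m_i+u_i=j_i,\\
\mu_1+\mu_2=-\kappa-s,\qquad \mu_1-\mu_2=2a+u_1-u_2,\qquad
a\equiv\tfrac12(\Delta_2-\Delta_1)+\tfrac14(j_2-j_1).
\end{gathered}
\end{equation}
The structures $T'$ of $\la\bar\OO\OO_3\OO_4\ra$ are obtained by the replacements $(1,2)\to(3,4)$ and $\ell\leftrightarrow\bl$. A prime on a quantity attached to the pair $(12)$ will denote the result of these replacements.

\paragraph{General external spins}
Arbitrary spins $(\ell_i,\bl_i)$ reduce to chiral ones by coupling the spins within each pair, as in~\cite{SSI,EIK}. Write $\bar S_2=[X_2\tilde S_1\,\cdot\,]$ and $\bar S_1=[X_1\tilde S_2\,\cdot\,]$ with $\tilde S_i\in X_i$. In the frame, the $(\xi,\eta)$ components of $\tilde S_1$ and $\tilde S_2$ are $(\bar\eta_2,-\bar\xi_2)$ and $(-\bar\eta_1,\bar\xi_1)$. A 3-point structure is now a polynomial in two vectors of the plane $X_1$ and two vectors of the plane $X_2$. By the Clebsch--Gordan decomposition for $SL(2)$, a basis of structures is
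\begin{equation}\label{eq:CG}
(\bar S_2S_1)^{r_1}(\bar S_1S_2)^{r_2}\;
\big[\theta_1^{\bl_2-r_1}\theta_2^{\bl_1-r_2}\big]\;
T(S_1+\theta_1\tilde S_1,\,S_2+\theta_2\tilde S_2).
\end{equation}
Here $[\,\cdots]$ extracts a Taylor coefficient, $0\leq r_1\leq\min(\ell_1,\bl_2)$ and $0\leq r_2\leq\min(\ell_2,\bl_1)$. The structure $T$ runs over the chiral basis with
\begin{equation}
j_1=\ell_1+\bl_2-2r_1,\qquad j_2=\ell_2+\bl_1-2r_2,
\end{equation}
and with $a$ given by~\eqref{eq:exponents}.

The operation~\eqref{eq:CG} does not involve the exchanged operator, so it commutes with the sum over descendants. The general CPW is therefore obtained by applying it, for both pairs, to a chiral CPW. This is a binomial expansion in the polarizations, and from now on we treat chiral operators only.

\subsection{Conformal Partial Waves}
\label{sec:CPW}

Let $W$ be the contribution of the conformal family of $\OO$ to the 4-point function, with 3-point functions $T$ and $T'$. We use three standard properties of this sum over states.
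\begin{enumerate}
\item $W$ is conformally invariant. It is an eigenfunction of the quadratic Casimir of the pair $(12)$ with eigenvalue
\begin{equation}\label{eq:E}
E=\Delta(\Delta-4)+\tfrac12\ell(\ell+2)+\tfrac12\bl(\bl+2).
\end{equation}
\item Act on the pair $(12)$ with the dilatation $g_\lambda$, equal to $\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2})$ on both $A$ and $B$. In the frame it sends $(z,\bz)$ to $(\lambda z,\lambda\bz)$. Then $W$ becomes $\sum_{m\geq0}\lambda^{\Delta+m}W_m$. The level-$m$ term $W_m$ is built from derivatives of $T,T'$ and an inverse Gram matrix. In the frame it is thus $(z\bz)^{\Delta/2}$ times a finite sum of $\Delta$-independent functions, with coefficients rational in $\Delta$.
\item The leading term $W_0$ is the contraction of $T$ at infinity with $T'$ at the origin, using the inverse of~\eqref{eq:2pt}.
\end{enumerate}
We now list the ingredients of the formula for $W$.

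\paragraph{Weights}
Define
\begin{equation}
h=\frac{\Delta}{2}-\frac{\ell+\bl}{4}-1,\qquad \bh=\frac{\Delta}{2}+\frac{\ell+\bl}{4},\qquad
k_h^{x,x'}(z)=z^h\,{}_2F_1(h+x,h-x';2h;z),
\end{equation}
and the non-negative integers
\begin{equation}
n=\tfrac12(j_1+j_2+\bl-\ell)=s+m_1+m_2,\qquad N=n+n'=\tfrac12(j_1+j_2+j_3+j_4).
\end{equation}
For $k=0,\ldots,n$ we also set
\begin{equation}
\varepsilon_k=a+k-\frac n2,\qquad \bar\varepsilon_k=\varepsilon_k+\frac{j_1-j_2}{2},\qquad
C=\Delta-1+\frac{j_1+j_2}{2},\qquad \delta=\bl+1-\kappa .
\end{equation}

\paragraph{3-point coefficients}
The structure~\eqref{eq:T} enters only through the $n+1$ numbers
\begin{equation}\label{eq:ck}
c_k=\frac{(-1)^{\bl+k}}{(-\delta)_n}\sum_{i=0}^{m_2}\sum_{r=0}^{s}(-1)^{i+r}\binom{m_2}{i}\binom{s}{r}
\frac{m_1!\,(\gamma+i)!}{(m_1+\gamma+i+1)!}\;(-\nu)_k\,(\nu-\delta)_{n-k},
\end{equation}
where $\nu=\mu_2+m_2+s-i-r$ and $(x)_k$ is the Pochhammer symbol. For non-negative integers with $d_1+d_2+w_1+w_2=n$ define
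\begin{equation}\label{eq:A}
\cA_{d_1d_2w_1w_2}=\sum_{i_0,i_1,i_2}(-1)^{i_2+f_2}\,c_k\binom{C}{i_0}
\binom{-\bh+\bar\varepsilon_k}{i_1}\binom{-\bh-\bar\varepsilon_k}{i_2}
\binom{-h-\varepsilon_k}{f_1}\binom{-h+\varepsilon_k}{f_2}.
\end{equation}
Here $f_1=w_1-i_0-i_1$, $f_2=w_2-i_0-i_2$ and $k=d_1+i_0+i_1+f_2$. The sum runs over the values for which $i_0,i_1,i_2,f_1,f_2$ are all non-negative. To the same four integers we attach
\begin{equation}\label{eq:x}
x=a+\frac{d_1-d_2+w_1-w_2}{2},\qquad \bar x=a+\frac{j_1-j_2}{2}+\frac{d_1-d_2-w_1+w_2}{2}.
\end{equation}

\paragraph{Kinematic factors}
With $\rho=\sqrt{z\bz}$, introduce four linear forms in auxiliary variables $y_1,\ldots,y_4$,
\begin{equation}\label{eq:L}
\begin{pmatrix}L_1\\L_2\\L_3\\L_4\end{pmatrix}=\frac{1}{z-\bz}
\begin{pmatrix}
-z(1-\bz)&\bz&-\rho&\rho(1-\bz)\\
-\bz(1-z)&z&-\rho&\rho(1-z)\\
-\rho(1-z)&\rho&-z&\bz(1-z)\\
-\rho(1-\bz)&\rho&-\bz&z(1-\bz)
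\end{pmatrix}
\begin{pmatrix}y_1\\y_2\\y_3\\y_4\end{pmatrix},
\end{equation}
and let
\begin{equation}\label{eq:R}
R_{d,w}=\big[y_1^{d_1}y_2^{d_2}y_3^{d_3}y_4^{d_4}\big]\;\prod_{i=1}^4\xi_i^{w_i}\,(\eta_i+\xi_iL_i)^{j_i-w_i}.
\end{equation}
These factors do not depend on any scaling dimension.

\paragraph{Main result}
\emph{For all $j_i$, all $(\ell,\bl)$ and all structures $T,T'$ of the form~\eqref{eq:T},}
\begin{equation}\label{eq:main}
\boxed{\;W=(-1)^\ell(\ell+1)(\bl+1)\Big[\Phi(z,\bz;\xi,\eta)+(-1)^N\,\Phi(\bz,z;\eta,\xi)\Big],\;}
\end{equation}
\emph{where}
\begin{equation}\label{eq:Phi}
\boxed{\;\Phi=\frac{z\bz}{\bz-z}\sum_{d,w}\cA_{d_1d_2w_1w_2}\,\cA'_{d_3d_4w_3w_4}\;R_{d,w}\;
k_h^{x,x'}(z)\,k_{\bh}^{\bar x,\bar x'}(\bz).\;}
\end{equation}
\emph{The sum runs over $d_i\geq0$ and $0\leq w_i\leq j_i$ with $d_1+d_2+w_1+w_2=n$ and $d_3+d_4+w_3+w_4=n'$.}

This is an identity between meromorphic functions of $\Delta$. Where separate terms are singular and $W$ is not, it is read as a limit.

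The sum has at most $\binom{n+3}{3}\binom{n'+3}{3}$ terms, with $n+n'=N$, however large $\ell$ is. At fixed $\ell-\bl$ and fixed $s,m_i,u_i$, the coefficient $\cA$ is $(-1)^{\bl}$ times a rational function of $\ell$, $\Delta$ and $a$. Each of the two halves of~\eqref{eq:main} has a pole of order at most $N+1$ at $z=\bz$.

\subsection{The Bootstrap Equations}

Return to general spins. Let $f_{1234}(z,\bz)$ be the correlator in the frame~\eqref{eq:frame} with the factors $z^{-1/2}$ and $\bz^{-1/2}$ removed. By homogeneity
\begin{equation}\label{eq:fexp}
f_{1234}=(z\bz)^{-\frac{\kappa_1+\kappa_2}{2}}\sum_{\OO}\sum_{T,T'}\lambda_T\,\lambda_{T'}\,W_{T,T'},
\end{equation}
where $\lambda_T,\lambda_{T'}$ are OPE coefficients. In the arguments of $W$, for $i=1,2$, one multiplies $\xi_i,\bar\xi_i$ by $z^{1/2}$ and $\eta_i,\bar\eta_i$ by $\bz^{1/2}$.

Acting on both $A$ and $B$ with the map $(p^1,p^2)\mapsto(p^1,p^1-p^2)$ exchanges the points $0$ and $1$. This gives the crossing equation of~\cite{CKK} in our conventions,
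\begin{equation}\label{eq:crossing}
f_{1234}(z,\bz)=\pm(-1)^{\bl_1+\bl_2+\bl_3+\ell_4}\,f_{3214}(1-z,1-\bz).
\end{equation}
Each operator keeps its own polarization components, and $\pm$ is the sign from reordering fermions. Equations~\eqref{eq:CG}, \eqref{eq:main} and~\eqref{eq:fexp} give every term of~\eqref{eq:crossing} in closed form. Conservation and permutation symmetry are imposed as in~\cite{CKK}.

\section{The Quadruple Cut}
\label{sec:cut}

We assume that $\Delta$ is generic and that $\eta_i\neq0$.

\subsection{Cut Structures}

The plane $A$ meets each of the four planes $X_i$, so it is a point null separated from all four operators. So is $B$. Flags near $A$ are labeled by a linear map $Y:A\to B$ and two spinors $\sigma\in A$, $\tau\in B$,
\begin{equation}\label{eq:chart}
X(Y)=(e_1,Ye_1)\wedge(e_2,Ye_2),\qquad S=(\sigma,Y\sigma),\qquad \bar S(p,q)=\la q-Yp,\tau\ra .
\end{equation}
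Write $Y(p,q)=\la Yp,q\ra$. Then $y_i=Y(p_i,q_i)$, and these four linear forms are coordinates on the space of $Y$. The forms~\eqref{eq:L} are
\begin{equation}\label{eq:LY}
L_1=-Y(p_1,q_2),\quad L_2=Y(p_2,q_1),\quad L_3=-Y(p_3,q_4),\quad L_4=Y(p_4,q_3).
\end{equation}
With $\sigma_i=\la p_i,\sigma\ra$, $\tau_i=\la q_i,\tau\ra$ and $b_i=\eta_i+\xi_iL_i$, the invariants become
\begin{equation}\label{eq:chartinv}
\begin{aligned}
I_1&=b_1\tau_1+\xi_1y_1\tau_2,\quad & K_1&=b_1\sigma_2+\xi_1y_2\sigma_1,\quad & H&=b_1b_2+\xi_1\xi_2y_1y_2,\\
I_2&=b_2\tau_2-\xi_2y_2\tau_1,\quad & K_2&=b_2\sigma_1-\xi_2y_1\sigma_2,\quad & J&=y_1\sigma_2\tau_2-y_2\sigma_1\tau_1 .
\end{aligned}
\end{equation}
These formulas are derived in appendix~\ref{app:twistor}.

We define the \emph{cut structures}
\begin{equation}\label{eq:cutT}
\TT_k=\frac{H^{C}\,I_1^{-\bh+\bar\varepsilon_k}\,I_2^{-\bh-\bar\varepsilon_k}\,K_1^{-h-\varepsilon_k}\,K_2^{-h+\varepsilon_k}}{y_1^{k+1}\,y_2^{n-k+1}},
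\qquad \TT=\sum_{k=0}^nc_k\TT_k .
\end{equation}
They are conformal invariants with the same degrees as $T$ in $X_1,S_1,X_2,S_2$, once the power of $X_{12}$ is restored. Their degrees in $(S,X,\bar S)$ are
\begin{equation}\label{eq:cutdeg}
(-2h,\;\kappa-\bl-3,\;-2\bh).
\end{equation}

Near $Y=0$ we define the complex powers by factoring out the first term of each of $H,I_i,K_i$ in~\eqref{eq:chartinv}. The powers of $b_i$ add up to the integer $j_i$. The powers of $\sigma_i,\tau_i$ are continued from positive values. These are attained at $\sigma=\tau=e_2$ for $\TT$, and at $\sigma=\tau=-e_1$ for $\TT'$.

Now expand the five factors binomially, with indices $i_0,i_1,i_2,f_1,f_2$ in the order in which they appear in~\eqref{eq:cutT}. This gives
\begin{equation}\label{eq:Texp}
\TT=\sum\cA_{d_1d_2w_1w_2}\;\sigma_1^{-h+x}\sigma_2^{-h-x}\;\tau_1^{-\bh+\bar x}\tau_2^{-\bh-\bar x}
\prod_{i=1,2}\frac{\xi_i^{w_i}b_i^{j_i-w_i}}{y_i^{d_i+1}}+\ldots
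\end{equation}
The omitted terms lack a pole in $y_1$ or in $y_2$. In this sum $w_i$ is not restricted by $w_i\leq j_i$.

\subsection{The Cut Integral}

Let $f$ and $g$ be functions of a spinor, homogeneous of degree $-2h$, with expansions $f(t,1)=\sum f_mt^m$ and $g(-1,-t)=\sum g_mt^m$. The pairing
\begin{equation}\label{eq:pairing}
(f,g)_h=\sum_{m\geq0}\frac{m!}{(2h)_m}f_mg_m
\end{equation}
converges if the product of the two radii of convergence exceeds one. It is invariant under $SL(2)$ transformations near the identity, see appendix~\ref{app:twistor}. For $f=\sigma_1^{-h+x}\sigma_2^{-h-x}$ and $g=\sigma_3^{-h+x'}\sigma_4^{-h-x'}$ the two series are $z^h(1-zt)^{-h-x}$ and $(1-t)^{-h+x'}$. Hence
\begin{equation}\label{eq:1dblock}
(f,g)_h=k_h^{x,x'}(z).
\end{equation}

Let $(\TT,\TT')$ denote the result of pairing in $\sigma$ with weight $h$ and in $\tau$ with weight $\bh$, at fixed $Y$. We define
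\begin{equation}\label{eq:cutint}
\hat\Phi=\oint_{|y_i|=\epsilon}\frac{d^4Y}{(2\pi i)^4}\,(\TT,\TT'),\qquad
d^4Y\equiv dy_1\,dy_2\,dL_2\,dL_1=\frac{z\bz}{\bz-z}\,dy_1\,dy_2\,dy_3\,dy_4 ,
\end{equation}
with $\epsilon$ small. The measure is the flat one, independent of $z$ and $\bz$, because $y_1,y_2,L_1,L_2$ are the components of $Y$ in unimodular bases.

Inserting~\eqref{eq:Texp} and~\eqref{eq:1dblock}, we find that $\hat\Phi$ is the sum~\eqref{eq:Phi} without the restriction $w_i\leq j_i$. It is a Laurent polynomial in the polarizations.

\subsection{The Casimir Equation}

The contour in~\eqref{eq:cutint} is compact and avoids the singularities of the integrand. The same integral therefore defines an analytic function of all $(X_i,S_i)$ near the frame, including non-planar configurations.

\paragraph{Conformal invariance}
An element of $SL(4)$ near the identity rescales $X(Y)$ by a factor $\omega(Y)$ and $d^4Y$ by $\omega^{-4}$. It acts on $\sigma$ and on $\tau$ by matrices of determinant $\omega$, see appendix~\ref{app:twistor}. By~\eqref{eq:cutdeg} and the invariance of~\eqref{eq:pairing}, the integrand $(\TT,\TT')$ picks up $\omega$ to the power
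\begin{equation}
(\kappa-\bl-3)+(\kappa-\ell-3)-2(h+\bh)=-4 .
\end{equation}
This matches the Jacobian. The transformed contour is a small deformation of the original one, so $\hat\Phi$ is invariant.

\paragraph{Eigenvalue}
Since $\TT$ is invariant, the Casimir of the pair $(12)$ acts on it as the Casimir of the flag $(S,X,\bar S)$. On a homogeneous function of the flag the latter is the number~\eqref{eq:E}, written in terms of the three degrees. In the form
\begin{equation}
E+5=(\Delta-2)^2+\Big(\frac{\ell+\bl}{2}+1\Big)^2+\Big(\frac{\bl-\ell}{2}\Big)^2
\end{equation}
we see that passing to the degrees~\eqref{eq:cutdeg} only permutes the three squares. Indeed, their bases become $\frac12(\bl-\ell)$, $2-\Delta$ and $-\frac12(\ell+\bl)-1$. Thus $\hat\Phi$ solves the same Casimir equation as $W$.

\paragraph{The second cut}
The map $\pi:(p,q)\mapsto(q,p)$ belongs to $SL(4)$ and exchanges $A$ with $B$. The configuration $(-\pi X_i,\pi S_i)$ is the frame with $z\leftrightarrow\bz$ and $\xi\leftrightarrow\eta$. It follows that $\hat\Phi(\bz,z;\eta,\xi)$ also extends to an invariant solution of the Casimir equation.

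\section{The OPE Limit}
\label{sec:ope}

We first explain the choice~\eqref{eq:ck} of the coefficients $c_k$. We then use it to show that the two cuts together reproduce $W_0$.

\subsection{Matching the 3-point Structures}

For a function $f$ of degree $d$ on a plane with an area form, the integral $\int\la v',dv'\ra\la v',v\ra^{-2-d}f(v')$ is $SL(2)$ covariant. We need two transforms of this kind. Both are considered near a flag with $J=0$ at which $\sigma_i$, $\tau_i$ and $t_i\equiv y_i/(\sigma_i\tau_i)$ are positive. The symbol $\simeq$ denotes equality up to terms regular at $J=0$.

The first transform acts on the polarization $\bar S$ of the physical structure,
\begin{equation}\label{eq:S}
\sfS T=\int_{\tau_*}^{\tau_0}\la\tilde\tau,d\tilde\tau\ra\,\la\tilde\tau,\tau\ra^{-\bl-2}\;T(Y,\sigma,\tilde\tau).
\end{equation}
Here $\tau_0$ is the zero of the linear form $J(Y,\sigma,\cdot)$. The integrand is rational with a single pole, which therefore has no residue. Changing the endpoint $\tau_*$ changes $\sfS T$ only by a regular term.

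The second transform is a local version of the light transform~\cite{KSD2}. Let $Z(p,q)=\la p,\sigma\ra\la q,\tau\ra$. The shift $Y\to Y-cZ$ moves $X$ along a null line and leaves $S$ and $\bar S$ fixed. Define
\begin{equation}\label{eq:Ltr}
\sfL\TT=\Res_{c=t_1}\;dc\;c^{\delta}\;\TT(Y-cZ,\sigma,\tau),
\end{equation}
the residue being taken where the line meets $y_1=0$. Up to regular terms, $\sfS T$ and $\sfL\TT$ are conformal invariants, see appendix~\ref{app:twistor}. Both have degrees $(\ell,\delta,-\bl-2)$ in $(S,X,\bar S)$. We claim that
\begin{equation}\label{eq:match}
\sfL\TT\simeq\sfS T .
\end{equation}

\paragraph{Reduction to one polarization}
The subgroup $SL(X_1)\times SL(X_2)$ fixes $X_1,X_2$ and acts transitively on the non-zero polarizations $S_1,S_2$. If~\eqref{eq:match} holds for all flags at $\xi_i=0$, $\eta_i=1$, it therefore holds for all nearby polarizations. The polar parts are rational in $\xi,\eta$, so it then holds identically.

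\paragraph{Computation at $\xi_i=0$, $\eta_i=1$}
Here $H=1$, $I_i=\tau_i$, $K_1=\sigma_2$ and $K_2=\sigma_1$. Use~\eqref{eq:exponents} and write everything in terms of $t_i$. Then $\sfS T$ and all the $\sfL\TT_k$ contain the same monomial in $\sigma_i,\tau_i$, namely
\begin{equation}
(\sigma_1\sigma_2)^{-h-1-\frac n2}\,(\tau_1\tau_2)^{-\bh-1-\frac n2}\,
(\sigma_1/\sigma_2)^{a}\,(\tau_1/\tau_2)^{a+\frac{j_1-j_2}{2}} .
\end{equation}
We may thus set $\sigma_i=\tau_i=1$, so that $\TT_k=t_1^{-k-1}t_2^{k-n-1}$.

In~\eqref{eq:S} take $(\tilde\tau_1,\tilde\tau_2)=(t_1u,t_2)$, with $u$ running from $0$ to $1$. Then $J=t_1t_2(1-u)$ and
\begin{equation}
\sfS T=(-1)^{\bl+1}\,t_1^{\mu_1+\gamma+m_1+1}\,t_2^{\mu_2+\gamma+m_2+1}
\int_0^1\frac{u^{m_1}(1-u)^\gamma\,du}{(t_2-t_1u)^{\bl+2}} .
\end{equation}
The integral is a ${}_2F_1(\bl+2,m_1+1;m_1+\gamma+2;t_1/t_2)$. By Euler's transformation it equals
\begin{equation}
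\frac{t_2^{-\gamma-1}}{(t_2-t_1)^{m_1+m_2+1}}\sum_{i=0}^{m_2}(-1)^i\binom{m_2}{i}
\frac{m_1!\,(\gamma+i)!}{(m_1+\gamma+i+1)!}\Big(\frac{t_1}{t_2}\Big)^i .
\end{equation}
Multiplying numerator and denominator by $(t_2-t_1)^s$, we obtain
\begin{equation}\label{eq:STfinal}
\sfS T=(-1)^{\bl+1}\sum_{i,r}(-1)^{i+r}\binom{m_2}{i}\binom sr
\frac{m_1!\,(\gamma+i)!}{(m_1+\gamma+i+1)!}\;\frac{t_1^{\delta-\nu}\,t_2^{\nu}}{(t_2-t_1)^{n+1}},
\end{equation}
with $\nu$ as in~\eqref{eq:ck}. On the other hand, appendix~\ref{app:sums} shows that for every $\nu$
\begin{equation}\label{eq:id1}
\sum_{k=0}^n(-1)^k\frac{(-\nu)_k(\nu-\delta)_{n-k}}{(-\delta)_n}\;\sfL\big(t_1^{-k-1}t_2^{k-n-1}\big)
\simeq-\frac{t_1^{\delta-\nu}\,t_2^{\nu}}{(t_2-t_1)^{n+1}} .
\end{equation}
Together with~\eqref{eq:ck}, equations~\eqref{eq:STfinal} and~\eqref{eq:id1} prove~\eqref{eq:match}.

\subsection{The Leading Term}

\paragraph{The conformal partial wave}
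Introduce flags at infinity and at the origin,
\begin{equation}\label{eq:flags}
\begin{aligned}
\mathbf P_\infty(v,\bar v):&\quad X_\infty=(e_2,0)\wedge(0,e_2),&S&=(e_2,-ve_2),&\bar S&=q^1-\bar vp^1,\\
\mathbf P_0(v,\bar v):&\quad X_0=(e_1,0)\wedge(0,e_1),&S&=-(e_1,\bar ve_1),&\bar S&=q^2+vp^2 .
\end{aligned}
\end{equation}
The functions $P=T(\mathbf P_\infty)$ and $P'=T'(\mathbf P_0)$ are polynomials of degree at most $\ell$ in $v$ and at most $\bl$ in $\bar v$. The 2-point function of $\bar\OO$ at $\mathbf P_0(v',\bar v')$ and $\OO$ at $\mathbf P_\infty(v,\bar v)$ is $(v'-v)^\ell(\bar v-\bar v')^{\bl}$. If $P_{\alpha\beta}$ denotes the coefficient of $v^\alpha\bar v^\beta$, then
\begin{equation}\label{eq:W0}
W_0=\{P,P'\}\equiv\sum_{\alpha,\beta}(-1)^{\alpha+\bl-\beta}
\binom{\ell}{\alpha}^{-1}\binom{\bl}{\beta}^{-1}P_{\alpha\beta}\,P'_{\ell-\alpha,\bl-\beta}.
\end{equation}

\paragraph{The first cut}
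Apply $g_\lambda$ to the pair $(12)$, and parametrize $Y$ by
\begin{equation}
Y(e_1,e_1)=\lambda Y_+,\qquad Y(e_2,e_1)=v,\qquad Y(e_1,e_2)=\bar v,\qquad Y(e_2,e_2)=Y_- .
\end{equation}
By invariance we can move $g_\lambda$ from the pair onto the flag. The structure $\TT$ is then evaluated at the components $(Y_+,v,\bar v,\lambda Y_-)$. The spinors $(t,1)$ become $(\lambda t,1)$, and a factor $\lambda^{h+\bh}$ comes out. The measure gives one more power of $\lambda$, and $h+\bh+1=\Delta$.

At $\lambda=0$ the four poles lie at
\begin{equation}
\rho y_1=Y_+,\qquad \rho y_2=Y_++\cJ,\qquad y_3=Y_-+\cJ',\qquad y_4=Y_-,
\end{equation}
where $\cJ=zv+\bz\bar v$ and $\cJ'=v+\bar v$. These forms are independent, so the contour can be kept fixed for small $\lambda$. Hence $\hat\Phi$ is $\lambda^\Delta$ times a convergent power series in $\lambda$. The same is true for configurations near the frame.

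Only the first term of each pairing~\eqref{eq:pairing} contributes to the leading coefficient $\hat\Phi_0$. Choose the contour with $|y_1|\ll|y_2|$ and $|y_3|\ll|y_4|$, and integrate first over $Y_\pm$. Using $dy_1dy_2dy_3dy_4=-(z\bz)^{-1}dY_+\,d\cJ\,dY_-\,d\cJ'$ and $d\cJ\,d\cJ'=(z-\bz)\,dv\,d\bar v$, we find
\begin{equation}\label{eq:Phi0}
\hat\Phi_0=\Res_{(\cJ,\cJ')}dv\wedge d\bar v\;\,G\,G',\qquad
G=\Res_{y_1=0}dY_+\,\TT,\qquad G'=\Res_{y_3=0}dY_-\,\TT' .
\end{equation}
In $G$ the flag has $\sigma=\tau=e_2$ and components $(Y_+,v,\bar v,0)$. In $G'$ it has $\sigma=\tau=-e_1$ and components $(0,v,\bar v,Y_-)$. The double residue is oriented by $d\cJ\wedge d\cJ'$. It depends only on the polar part of $G$ at $\cJ=0$ and that of $G'$ at $\cJ'=0$.

These polar parts are given by~\eqref{eq:match}. For $\sigma=\tau=e_2$ the direction $Z$ is the $Y_+$ axis, and $J$ is proportional to $\cJ$. Evaluate~\eqref{eq:match} at $Y_+=\Lambda$, multiply by $\Lambda^{-\delta}$, and let $\Lambda\to+\infty$. The left side tends to $-G$. On the right side $X(Y)/\Lambda\to X_\infty$, and the polarization with $\tilde\tau=\big((t-\bar v)/\Lambda,1\big)$ tends to $q^1-tp^1$. Therefore
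\begin{equation}\label{eq:F}
-G\simeq F\equiv\int_{-zv/\bz}^{\infty}\frac{P(v,t)\,dt}{(t-\bar v)^{\bl+2}} .
\end{equation}
For the second pair we send $Y_-=\Lambda\to+\infty$ and use $\tilde\tau=-\big(1,(t-v)/\Lambda\big)$. In the same way
\begin{equation}\label{eq:Fp}
-G'\simeq(-1)^{\ell+1}F',\qquad F'\equiv\int_{-\bar v}^{\infty}\frac{P'(t,\bar v)\,dt}{(t-v)^{\ell+2}} .
\end{equation}
We conclude that
\begin{equation}\label{eq:Idef}
\hat\Phi_0=\cI_{z,\bz}[P,P']\equiv(-1)^{\ell+1}\Res_{(\cJ,\cJ')}dv\wedge d\bar v\;F F' .
\end{equation}

\paragraph{The second cut}
Let $\check P=v^\ell\bar v^{\bl}P(1/v,1/\bar v)$. The map $\pi$ reverses the signs of $X_\infty$ and $X_0$, and inverts $v$ and $\bar v$. It multiplies $(S,\bar S)$ by $(-v,-\bar v)$ in $\mathbf P_\infty$ and by $(\bar v,v)$ in $\mathbf P_0$. Reversing the signs of all three bivectors multiplies $T$ by $(-1)^{s+u_1+u_2}=(-1)^{j_1+j_2-n}$.

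Under $z\leftrightarrow\bz$, $\xi\leftrightarrow\eta$ we therefore have
\begin{equation}
P\to(-1)^{j_1+j_2-n+\ell+\bl}\,\check P,\qquad P'\to(-1)^{j_3+j_4-n'}\,\check P' .
\end{equation}
The product of the two signs is $(-1)^{N+\ell+\bl}$. The leading term of $\hat\Phi(z,\bz;\xi,\eta)+(-1)^N\hat\Phi(\bz,z;\eta,\xi)$ is thus the left side of
\begin{equation}\label{eq:id2}
\cI_{z,\bz}[P,P']+(-1)^{\ell+\bl}\,\cI_{\bz,z}[\check P,\check P']=\frac{(-1)^\ell\,\{P,P'\}}{(\ell+1)(\bl+1)} .
\end{equation}
This identity is proved in appendix~\ref{app:sums} for all polynomials of the allowed degrees, with no lower bound on $\ell$ or $\bl$. Comparing with~\eqref{eq:W0}, the two sides of~\eqref{eq:main}, with $\hat\Phi$ in place of $\Phi$, have the same leading term.

\subsection{Uniqueness}

Let $D=\sum_m\lambda^{\Delta+m}D_m$ be the difference of these two sides. Suppose that $D\neq0$, and let $D_m$ be its first term which does not vanish identically.

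At this order the Ward identities say that $D_m$ is invariant under translations of the pair $(12)$, and under special conformal transformations of the pair $(34)$. It is also Lorentz invariant, and homogeneous under dilatations of either pair. These transformations bring any nearby configuration to the frame, so $D_m$ is determined by its values there. In particular $m\geq1$.

By property 2 of section~\ref{sec:CPW} and the explicit form of $\hat\Phi$, we can write
\begin{equation}
D_m=\Big(\frac{X_{12}X_{34}}{X_{1\infty}X_{2\infty}X_{30}X_{40}}\Big)^{\Delta/2}\varphi .
\end{equation}
The bracket equals $z\bz$ in the frame. The function $\varphi$ is a finite sum of $\Delta$-independent functions with coefficients rational in $\Delta$.

The Casimir of the pair $(12)$ commutes with $g_\lambda$, so it acts on each term of the series separately. On the translation invariant term $D_m$ it reduces to $(\Delta+m)(\Delta+m-4)+\mathfrak c$, where $\mathfrak c$ is the Lorentz Casimir of the pair. The operator $\mathfrak c$ is independent of $\Delta$ and commutes with the prefactor. Hence
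\begin{equation}
\mathfrak c\,\varphi=\Big[\tfrac12\ell(\ell+2)+\tfrac12\bl(\bl+2)-m(2\Delta+m-4)\Big]\varphi .
\end{equation}
As $\Delta\to\infty$, the right side has degree in $\Delta$ one higher than $\varphi$, while the left side has degree at most that of $\varphi$. This contradicts $\varphi\neq0$, and so $D=0$.

It remains to pass from $\hat\Phi$ to $\Phi$. A term of $\hat\Phi$ with $w_i>j_i$ contains only negative powers of $\eta_i$, and its image under $\xi\leftrightarrow\eta$ only negative powers of $\xi_i$. All other terms are polynomials. Since $W$ is a polynomial, the terms with some $w_i>j_i$ cancel and can be dropped. This completes the proof of~\eqref{eq:main}.

\section{Examples}
\label{sec:examples}

\paragraph{Scalar blocks}
For $j_i=0$ we have $\bl=\ell=\gamma$, $n=n'=0$ and $c_0=c_0'=(-1)^\ell/(\ell+1)$. The sum has one term, and
\begin{equation}
W=(-1)^\ell\,\frac{z\bz}{\bz-z}\Big[k^{a,a'}_{\frac{\Delta-\ell-2}{2}}(z)\,k^{a,a'}_{\frac{\Delta+\ell}{2}}(\bz)-(z\leftrightarrow\bz)\Big].
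\end{equation}
This is the formula of~\cite{DO1,DO2}.

\paragraph{Seed blocks}
The seed correlator of~\cite{Seeds,CKK} has spins $(0,0)$, $(p,0)$, $(0,0)$, $(0,p)$. By~\eqref{eq:CG} it corresponds to $j=(0,p,p,0)$, with $(\xi_3,\eta_3)=(\bar\eta_4,-\bar\xi_4)$. For the exchange of $(\ell,\ell+p)$ the structures are $T=y_1^{\mu_1}y_2^{\mu_2}J^\ell I_2^p$ and $T'=y_3^{\mu_3}y_4^{\mu_4}J'^{\,\ell}K_3^p$. Thus $n=p$, $n'=0$ and $c_0'=(-1)^\ell/(\ell+1)$.

For a polynomial $Q$ of degree at most $p$ one has
\begin{equation}
\sum_{i=0}^p(-1)^i\binom pi\frac{Q(i)}{\ell+1+i}=\frac{p!\,\ell!}{(\ell+p+1)!}\,Q(-\ell-1),
\end{equation}
so the sum~\eqref{eq:ck} collapses to a product,
\begin{equation}
c_k=(-1)^{\ell+p+k}\,\frac{p!\,\ell!}{(\ell+p+1)!}\,\frac{(h+a-\frac p2)_k\,(\bh-a)_{p-k}}{(\Delta-1-\frac p2)_p}.
\end{equation}
Only $w_1=0$ contributes to~\eqref{eq:Phi}. The result is $W=\Phi_{\rm s}(z,\bz;\xi,\eta)+(-1)^p\,\Phi_{\rm s}(\bz,z;\eta,\xi)$, with
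\begin{equation}\label{eq:seed}
\Phi_{\rm s}=\frac{(-1)^{\ell+p}\,p!\,\ell!}{(\ell+p)!\,(\Delta-1-\frac p2)_p}\,\frac{z\bz}{\bz-z}
\sum_{d_1+d_2\leq p}B_{d_1d_2}\,R_{d_1d_2}\;k_h^{x,a'}(z)\,k_{\bh}^{\bar x,\,a'+\frac p2}(\bz).
\end{equation}
Here $x=a+d_1-\frac p2$, $\bar x=a-d_2$, and
\begin{align}
B_{d_1d_2}&=\sum_{i+f=p-d_1-d_2}\frac{(-1)^{d_1+i}}{i!\,f!}\,
(h+a-\tfrac p2)_{d_1+f}\,(\bh-a)_{d_2+i}\,(1-h+x)_f\,(1-\bh-\bar x)_i,\\
R_{d_1d_2}&=\big[y_1^{d_1}y_2^{d_2}y_3^0y_4^0\big]\;\xi_2^{p-d_1-d_2}(\eta_2+\xi_2L_2)^{d_1+d_2}(\eta_3+\xi_3L_3)^p .
\end{align}
Each half of the seed CPW thus contains $\frac12(p+1)(p+2)$ products of hypergeometric functions, and each coefficient is a single terminating sum. The dual seeds are the case $n=0$, $n'=p$ of~\eqref{eq:main}.

\paragraph{An exact check}
Let $\OO_1$ be the identity and let $T$ be the 2-point function of $\OO_2$. Then $W$ must equal the 3-point function $T'$ evaluated at $(S_2,X_2)$. Take $p=1$ and $\ell=0$, so that $a=\bh=h+\frac32$. Put $\beta=h-a'$ and $Q_r(z)={}_2F_1(-r,2h-\beta;2h;z)$. Equation~\eqref{eq:seed} gives
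\begin{equation}
\Phi_{\rm s}=\frac{(z\bz)^{h+1}\,\bz^{3/2}}{[(1-z)(1-\bz)]^{\beta+1}(\bz-z)^2}
\Big\{\xi_2\eta_3\big[\bz Q_2(z)-2(\bz-z)Q_1(z)\big]+\eta_2\xi_3\,\rho\,Q_2(z)\Big\}.
\end{equation}
Since $\bz^2Q_2(z)-2\bz(\bz-z)Q_1(z)-z^2Q_2(\bz)=-(\bz-z)^2$, the double poles of the two halves cancel, and
\begin{equation}
W=\frac{(z\bz)^{h+1}\big(z^{1/2}\eta_2\xi_3-\bz^{1/2}\xi_2\eta_3\big)}{[(1-z)(1-\bz)]^{\beta+1}}
=X_{23}^{\mu_3}X_{24}^{\mu_4}\,[S_2S_3X_4].
\end{equation}
This is the required 3-point function, with the correct sign and normalization.

\section{Conclusions}
\label{sec:conclusions}

We have obtained a single formula for all 4-point conformal partial waves in four dimensions. It takes as input the exponents of two 3-point monomials and returns the components of the CPW in the conformal frame. It replaces the seed coefficients, the spinning differential operators and the change to the differential basis in the framework of~\cite{CKK}.

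The formula separates the different kinds of data. Each 3-point structure enters through its own coefficient $\cA$. The polarizations enter through the factors $R_{d,w}$, which are independent of all dimensions. The transcendental functions are $SL(2)$ blocks of the two weights $h$ and $\bh$, as for scalar operators.

As in the scalar case, the two halves of~\eqref{eq:main} are separately singular at $z=\bz$. The cancellation must be carried out before taking derivatives at the crossing symmetric point. We have not implemented the formula numerically and make no claim about its speed compared with existing codes. Its explicit dependence on $\ell$ and its factorized form should be useful for the Lorentzian inversion~\cite{CH} of spinning correlators.

\appendix

\section{Details of the Twistor Formalism}
\label{app:twistor}

\paragraph{Invariants}
Expanding the determinant gives
\begin{equation}
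\begin{aligned}
{}[X(Y),(p,q),(p',q')]&=\la q-Yp,\,q'-Yp'\ra,\\
[(p,q),(p',q'),X_i]&=\la p',p_i\ra\la q,q_i\ra-\la p,p_i\ra\la q',q_i\ra .
\end{aligned}
\end{equation}
Since $\la p_1,p_2\ra=\la q_1,q_2\ra=1$, we also have
\begin{equation}
\sigma=\sigma_1p_2-\sigma_2p_1,\qquad Yp_1=-L_1q_1-y_1q_2,\qquad Yp_2=y_2q_1-L_2q_2 .
\end{equation}
Substitution in~\eqref{eq:invariants} yields~\eqref{eq:chartinv}. To verify that~\eqref{eq:L} agrees with~\eqref{eq:LY}, evaluate both on $Y(p,q)=\la p,p_i\ra\la q,q_j\ra$ for $(ij)=(12),(21),(34),(43)$. These four forms are a basis when $z\neq\bz$.

\paragraph{Action of the conformal group}
Write $g\in SL(4)$ in blocks $g_{ij}$ with respect to $A\oplus B$, and set
\begin{equation}
M_A=g_{11}+g_{12}Y,\qquad Y^g=(g_{21}+g_{22}Y)M_A^{-1},\qquad M_B=g_{22}-Y^gg_{12}.
\end{equation}
The matrices $M_A$ and $M_B$ give the action of $g$ on $X$ and on $\mathbb C^4/X$. Hence $\omega\equiv\det M_A=1/\det M_B$, and
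\begin{equation}
gX(Y)=\omega X(Y^g),\qquad \sigma^g=M_A\sigma,\qquad \tau^g=\omega M_B\tau,\qquad dY^g=M_B\,dY\,M_A^{-1}.
\end{equation}
Both spinors are transformed by matrices of determinant $\omega$, and $d^4Y^g=\omega^{-4}d^4Y$.

\paragraph{Invariance of the pairing}
One nilpotent generator of $SL(2)$ acts as $\partial_t$ on $f$ and as $-(t^2\partial_t+2ht)$ on $g$. The variation of~\eqref{eq:pairing} is
\begin{equation}
\sum_m\frac{m!}{(2h)_m}\big[(m+1)f_{m+1}g_m-(2h+m-1)f_mg_{m-1}\big]=0 .
\end{equation}
The other nilpotent generator acts in the same way with $f\leftrightarrow g$, and together they generate the algebra. The weights $m!/(2h)_m$ grow at most polynomially. The series therefore converges uniformly along small flows, and infinitesimal invariance integrates to finite invariance.

\paragraph{Invariance of the transforms}
For $\sfS$ the relevant plane is the annihilator of $X$. Its area form is fixed by $X$ and the determinant, and equals $\la\tilde\tau,\tau\ra$ in the chart~\eqref{eq:chart}.

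For $\sfL$ the relevant plane consists of the bivectors $S\wedge U$ with $\bar SU=0$. Its area form is defined invariantly by
\begin{equation}
[S\,U\,U'\,\cdot\,]=\la S\wedge U,S\wedge U'\ra\,\bar S .
\end{equation}
In the chart, $X(Y-cZ)$ is linear in $c$ and $\la X(Y),X(Y-cZ)\ra=c$. The exponent $\delta$ is $-2$ minus the degree of $\TT$ in $X$, as required. Finally, the endpoint $J=0$ in~\eqref{eq:S} and the pole $y_1=0$ in~\eqref{eq:Ltr} are invariant loci.

\section{Two Residue Identities}
\label{app:sums}

\paragraph{Proof of~\eqref{eq:id1}}
Let $t_{21}=t_2-t_1$. Expanding around $c=t_1$,
\begin{equation}
\sfL\big(t_1^{-k-1}t_2^{k-n-1}\big)=-\sum_{m=0}^k(-1)^{k-m}\,\frac{(-\delta)_m}{m!}\binom{n-m}{n-k}\,t_1^{\delta-m}\,t_{21}^{m-n-1}.
\end{equation}
The Chu--Vandermonde identity gives
\begin{equation}
\sum_{k=m}^n\binom{n-m}{n-k}(-\nu)_k(\nu-\delta)_{n-k}=(-\nu)_m\,(m-\delta)_{n-m}.
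\end{equation}
Since $(-\delta)_m(m-\delta)_{n-m}=(-\delta)_n$, the left side of~\eqref{eq:id1} equals
\begin{equation}
-\frac{t_1^\delta}{t_{21}^{n+1}}\sum_{m=0}^n\binom{\nu}{m}\Big(\frac{t_{21}}{t_1}\Big)^m .
\end{equation}
This is the polar part of the right side at $t_{21}=0$.

\paragraph{Proof of~\eqref{eq:id2}}
By linearity take $P=v^\alpha\bar v^\beta$ and $P'=v^{\alpha'}\bar v^{\beta'}$. Put $\bar v=\theta v$ and $\theta_0=-z/\bz$. Then $F=v^{\alpha+\beta-\bl-1}f(\theta)$ and $F'=v^{\alpha'+\beta'-\ell-1}g(\theta)$, where
\begin{equation}
f(\theta)=\int_{\theta_0}^\infty\frac{t^\beta\,dt}{(t-\theta)^{\bl+2}},\qquad
g(\theta)=\theta^{\beta'}\int_{-\theta}^\infty\frac{t^{\alpha'}\,dt}{(t-1)^{\ell+2}} .
\end{equation}
The integrands have no residues, so the paths are irrelevant. The function $f$ is rational, with its only finite pole at $\theta_0$, and $g$ is regular there.

Take the residue in $\cJ$ first, using $dv\wedge d\bar v=-v\,d\theta\wedge dv$. Both terms on the left of~\eqref{eq:id2} vanish unless $\alpha+\beta+\alpha'+\beta'=\ell+\bl$, and so does the right side. If this condition holds, then
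\begin{equation}\label{eq:Ifirst}
\cI_{z,\bz}[P,P']=(-1)^\ell\Res_{\theta=\theta_0}fg\,d\theta .
\end{equation}

Let $f_*$ and $g_*$ be the same integrals with lower limit $0$. They are beta integrals,
\begin{equation}
f_*=\frac{\beta!\,(\bl-\beta)!}{(\bl+1)!}\,(-\theta)^{\beta-\bl-1},\qquad
g_*=(-1)^{\alpha'-\ell-1}\,\frac{\alpha'!\,(\ell-\alpha')!}{(\ell+1)!}\,\theta^{\beta'} .
\end{equation}
Let $\check f,\check g$ be the functions associated with $\check P,\check P'$ and $1/\theta_0$. The substitution $t\to1/t$ gives
\begin{equation}
\check f(1/\theta)=(-1)^{\bl}\,\theta^{\bl+2}(f_*-f),\qquad
\check g(1/\theta)=(-1)^\ell\,\theta^{-\bl}(g_*-g).
\end{equation}
Since $d(1/\theta)=-d\theta/\theta^2$ and $f_*$ is regular at $\theta_0$,
\begin{equation}
(-1)^{\ell+\bl}\,\cI_{\bz,z}[\check P,\check P']=-(-1)^\ell\Res_{\theta=\theta_0}f\,(g-g_*)\,d\theta .
\end{equation}
Adding~\eqref{eq:Ifirst} leaves $(-1)^\ell\Res_{\theta_0}fg_*\,d\theta$.

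The product $fg_*$ has no other finite pole, so this residue is the coefficient of $1/\theta$ at large $\theta$. There $f=f_*+O(\theta^{-\bl-2})$, and $\beta'\leq\bl$, so only $f_*g_*$ contributes. It does so only if $\beta+\beta'=\bl$, and then also $\alpha+\alpha'=\ell$. The result is
\begin{equation}
\frac{(-1)^\ell\,(-1)^{\alpha+\bl-\beta}}{(\ell+1)(\bl+1)}\binom{\ell}{\alpha}^{-1}\binom{\bl}{\beta}^{-1},
\end{equation}
which by~\eqref{eq:W0} is the right side of~\eqref{eq:id2}.

\begin{thebibliography}{99}

\bibitem{RRTV} R.~Rattazzi, V.~S.~Rychkov, E.~Tonni and A.~Vichi, \emph{Bounding scalar operator dimensions in 4D CFT}, arXiv:0807.0004.

\bibitem{DO1} F.~A.~Dolan and H.~Osborn, \emph{Conformal four point functions and the operator product expansion}, hep-th/0011040.

\bibitem{DO2} F.~A.~Dolan and H.~Osborn, \emph{Conformal partial waves and the operator product expansion}, hep-th/0309180.

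\bibitem{KKSV} D.~Karateev, P.~Kravchuk, M.~Serone and A.~Vichi, \emph{Fermion conformal bootstrap in 4d}, arXiv:1902.05969.

\bibitem{Currents} \emph{Bounds on Abelian Currents in 4d CFTs}, arXiv:2512.20710.

\bibitem{CKK} G.~F.~Cuomo, D.~Karateev and P.~Kravchuk, \emph{General bootstrap equations in 4D CFTs}, arXiv:1705.05401.

\bibitem{DSD} D.~Simmons-Duffin, \emph{Projectors, shadows, and conformal blocks}, arXiv:1204.3894.

\bibitem{EKS} E.~Elkhidir, D.~Karateev and M.~Serone, \emph{General three-point functions in 4D CFT}, arXiv:1412.1796.

\bibitem{KSD1} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.

\bibitem{CPPR} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal blocks}, arXiv:1109.6321.

\bibitem{Deconstructing} A.~Castedo Echeverri, E.~Elkhidir, D.~Karateev and M.~Serone, \emph{Deconstructing conformal blocks in 4D CFT}, arXiv:1505.03750.

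\bibitem{Seeds} A.~Castedo Echeverri, E.~Elkhidir, D.~Karateev and M.~Serone, \emph{Seed conformal blocks in 4D CFT}, arXiv:1601.05325.

\bibitem{KKS} D.~Karateev, P.~Kravchuk and D.~Simmons-Duffin, \emph{Weight shifting operators and conformal blocks}, arXiv:1706.07813.

\bibitem{CHPT} M.~S.~Costa, T.~Hansen, J.~Penedones and E.~Trevisani, \emph{Radial expansion for spinning conformal blocks}, arXiv:1603.05552.

\bibitem{Kravchuk} P.~Kravchuk, \emph{Casimir recursion relations for general conformal blocks}, arXiv:1709.05347.

\bibitem{SSI} V.~Schomerus, E.~Sobko and M.~Isachenkov, \emph{Harmony of spinning conformal blocks}, arXiv:1612.02479.

\bibitem{BS} I.~Buri\'c and V.~Schomerus, \emph{Universal spinning Casimir equations and their solutions}, arXiv:2211.14340.

\bibitem{FMPS} J.-F.~Fortin, W.-J.~Ma, V.~Prilepina and W.~Skiba, \emph{Efficient rules for all conformal blocks}, arXiv:2002.09007.

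\bibitem{BK} F.~A.~Berezin and F.~I.~Karpelevich, \emph{Zonal spherical functions and Laplace operators on some symmetric spaces}, Dokl.\ Akad.\ Nauk SSSR \textbf{118} (1958) 9.

\bibitem{KL} E.~Koelink and J.~Liu, \emph{$BC_2$ type multivariable matrix functions and matrix spherical functions}, arXiv:2110.02287.

\bibitem{Liu} J.~Liu, \emph{Matrix spherical functions for $(SU(n+m),S(U(n)\times U(m)))$: two specific classes}, arXiv:2210.03041.

\bibitem{FGGP} S.~Ferrara, A.~F.~Grillo, G.~Parisi and R.~Gatto, \emph{The shadow operator formalism for conformal algebra. Vacuum expectation values and operator products}, Lett.\ Nuovo Cim.\ \textbf{4} (1972) 115.

\bibitem{KSD2} P.~Kravchuk and D.~Simmons-Duffin, \emph{Light-ray operators in conformal field theory}, arXiv:1805.00098.

\bibitem{BCF} R.~Britto, F.~Cachazo and B.~Feng, \emph{Generalized unitarity and one-loop amplitudes in $\mathcal N=4$ super-Yang--Mills}, hep-th/0412103.

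\bibitem{EIK} R.~S.~Erramilli, L.~V.~Iliesiu and P.~Kravchuk, \emph{Recursion relation for general 3d blocks}, arXiv:1907.11247.

\bibitem{CH} S.~Caron-Huot, \emph{Analyticity in spin in conformal theories}, arXiv:1703.00278.

\end{thebibliography}

\end{document}
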